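# A short proof of the chi-squared limit for the block-model two-sample test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguen, Madrid Padilla and Amini introduced a two-sample test for unlabeled networks drawn from stochastic block models. Their main theorem says that its statistic is asymptotically $\chi^2_{K(K+1)/2}$ under the null hypothesis. We give a short proof using only compactness, Chernoff's bound and Lindeberg's central limit theorem. It does not require comparable sample sizes. The original proof also uses a logarithmic degree condition that the theorem does not state. A second-moment argument shows that the version of this condition we need follows from the stated hypotheses.

## 1. The theorem

Throughout, $K$ is fixed, $n\to\infty$, and all other model parameters may depend on $n$. "Whp" means with probability tending to one. The norm $\|\cdot\|$ is the Frobenius norm. For a permutation matrix $P$, write $P\star X=PXP^\top$.

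A symmetric matrix is **$(\theta,\eta)$-friendly** if its eigenvalues are pairwise more than $\eta$ apart and every unit eigenvector $q$ has $|q^\top\mathbf 1|>\theta$. It is **friendly** if this holds for some $\theta,\eta>0$.

### The model

We observe independent graphs $G_{rt}$, for $r=1,2$ and $1\le t\le N_r$. The $n_{rt}$ vertices of $G_{rt}$ have independent hidden labels in $\{1,\dots,K\}$ with law $\pi_r$. Given the labels, edges are independent, and vertices labeled $k,\ell$ are joined with probability $(B_r)_{k\ell}$.

Let $\nu$ be the degree scale, and put $\rho=\nu/n$ and $N=\min(N_1,N_2)$. We assume that, for some constant $C$,

$$
\begin{gathered}
n\le n_{rt}\le Cn,\qquad \pi_{rk}\ge 1/C,\qquad N_1+N_2\le n^C,\\
\rho\le (B_r)_{k\ell}\le\min(C\rho,\,0.99),\qquad B_r\text{ is }(1/C,\rho/C)\text{-friendly}.
\end{gathered}\tag{A}
$$

The labels are estimated from the graphs by any procedure, possibly using independent randomness. The misclassification rate of a graph is its fraction of wrong labels, minimized over the $K!$ renamings of the estimated labels. Let $\varepsilon$ be the largest of these rates.

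### The statistic

A labeled graph has two symmetric $K\times K$ **tables**. The entry $m_{k\ell}$ counts unordered pairs of distinct vertices with labels $k,\ell$, and $s_{k\ell}$ counts the edges among those pairs. Arithmetic with tables is entrywise. The **density matrix** is $s/m$.

The **spectral matching** $\mathcal M(X\to Y)$ of [1] is defined as follows. Take orthogonal eigenvector matrices $U,V$ of $X,Y$, with eigenvalues in decreasing order. Let $S$ be diagonal with
$$S_{kk}=\operatorname{sign}\big((V^\top\mathbf 1)_k/(U^\top\mathbf 1)_k\big).$$
Return a permutation matrix $R$ maximizing $\operatorname{tr}(RUSV^\top)$.

Starting from the tables of the estimated labels, the test has three stages.

1. Match each graph's density matrix to that of the first graph in its sample, and apply the resulting permutation to its tables.
2. Average the aligned density matrices in each sample. Match the second average to the first, and apply that permutation to all tables of sample 2.
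3. Sum the tables in sample $r$ to obtain $\hat s_r,\hat m_r$, and output

$$
T=\sum_{k\le\ell}\left[\frac{(\hat s_1/\hat m_1-\hat s_2/\hat m_2)^2}{\hat p(1-\hat p)(1/\hat m_1+1/\hat m_2)}\right]_{k\ell},
\qquad \hat p=\frac{\hat s_1+\hat s_2}{\hat m_1+\hat m_2}.\tag{1}
$$

This is Algorithm 2 of [1]. That algorithm first renames the estimated labels at random, which we regard as part of the estimation procedure. Ties and undefined expressions may be resolved arbitrarily.

Each pair is counted once. The displayed table definitions in [1, §3] count diagonal blocks twice, but the text allows single counting, and the proof there uses it. Double counting would double the diagonal terms of (1) and change the limit.

**Theorem 1.** *Assume (A), and suppose $B_2=P\star B_1$ for some permutation matrix $P$. If $n\nu\to\infty$ and $\sqrt{Nn\nu}\,\varepsilon\to0$ in probability, then*
$$T\Rightarrow\chi^2_{K(K+1)/2}.$$

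### Previous work and what is new

The main theorem of Nguen, Madrid Padilla and Amini [1, §4.2] has the same conclusion. It additionally assumes $N_1\asymp N_2$ and, through its condition $\gamma_n=o_p(1)$, that $n\nu/\log n\to\infty$. Theorem 1 therefore contains it.

I know of no proof other than theirs. My comparisons refer to the June 2024 arXiv text; I have not examined the full text of the NeurIPS 2025 version. Dan's recent work on unaligned testing [2] concerns different statistics.

Besides a Chernoff bound, the proof in [1, §7 and Appendices A–E] uses ten auxiliary results. We replace them with one short lemma and a direct argument.

| Task | In [1] | Here |
|---|---|---|
| Correct matching | Three results, using Davis–Kahan, sign recovery and perturbation of assignment problems | Compactness |
| Data-dependent permutations | A randomization lemma and conditioning | Exact cancellation |
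| Label errors | Two propositions, then separate bounds for weights and variances | One relative-error count |
| Normal limit | Four results, using Berry–Esseen and Wasserstein bounds | Lindeberg's theorem |

Two observations account for most of the saving. First, the matching is locally constant and equivariant, so no quantitative eigenvector estimate is needed. Second, wrong labels change each count by a factor $1+O(\varepsilon)$. Such factors pass through sums and ratios of positive quantities, so pooling needs no separate analysis.

The two propositions in [1, Appendix A] assume $\nu\ge3(1+\alpha)\log n$, where $\max_rN_r=o(n^\alpha)$. This is not a hypothesis of the theorem. Sections 2 and 3 below need only $\log n=O(\nu)$, so they alone replace the original proof. Section 4 shows that this weaker condition is automatic for $K\ge2$. Section 5, which is not needed for Theorem 1, treats the companion results on matching and power.

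I keep from [1] the plan of comparing with the true labels, the use of the maximum degree, and the least-squares reading of the assignment problem. Friendly matrices come from [3], and fixing eigenvector signs by their sums is a known device; see [4]. That isolated vertices obstruct label recovery is well known; see the introduction of [5].

## 2. The matching is locally constant

**Lemma 2.** *Every friendly matrix $B_*$ is the center of a ball $\mathcal U$ of symmetric matrices such that*
$$\mathcal M(P\star X\to P'\star X')=P'P^\top$$
*for all $X,X'\in\mathcal U$ and all permutation matrices $P,P'$.*

*Proof.* Call an orthogonal matrix $Q$ a *frame* of $X$ if $Q^\top XQ$ is diagonal with nonincreasing diagonal entries and $Q$ has nonnegative column sums. Every symmetric matrix has a frame. A friendly matrix has exactly one, denoted $Q(X)$, and $Q(P\star X)=PQ(X)$.

If $X_j\to B_*$, every limit point of frames of $X_j$ is a frame of $B_*$. By compactness of the orthogonal group, these frames converge to $Q(B_*)$, and the eigenvalues converge with them. Hence there is a ball $\mathcal U$ about $B_*$ on which
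$$X\text{ is friendly}\quad\text{and}\quad\|Q(X)-Q(B_*)\|<\tfrac12.\tag{2}$$

For friendly inputs $X,Y$, the matching uses $U=Q(X)D$ and $V=Q(Y)D'$, with diagonal sign matrices $D,D'$. Then $S=DD'$, so $USV^\top=Q(X)Q(Y)^\top$. Maximizing the trace thus means minimizing $\|RQ(X)-Q(Y)\|$.

For the inputs in the lemma, this objective is $\|RPQ(X)-P'Q(X')\|$. By (2), it differs by less than $1$ from
$$\|(RP-P')Q(B_*)\|=\|RP-P'\|.$$
The last quantity is $0$ for $R=P'P^\top$ and at least $2$ for every other $R$. ∎

Positive scaling does not change ordered eigenvectors, so the conclusion also holds on $\rho\,\mathcal U$ for every $\rho>0$.

## 3. Proof of Theorem 1 when $\log n=O(\nu)$

We use two textbook facts.

* **Chernoff's bound** [6, Theorems 2.1 and 2.8]. A sum $Y$ of independent Bernoulli variables with mean $\mu$ satisfies
$$\Pr(|Y-\mu|\ge x)\le2e^{-x^2/(2\mu+x)}\qquad(x>0).$$
Hence polynomially many such sums are whp all within $O(\sqrt{\mu\log n}+\log n)$ of their respective means.
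* **Lindeberg's theorem** [7, Theorem 27.2]. A sum of independent centered variables with total variance $1$ converges in law to $N(0,1)$ if the summands are uniformly bounded by a quantity tending to $0$.

Rename the true communities of sample 2 so that $B_1=B_2=B$. It suffices to show that every subsequence has a further subsequence with the stated limit. We may therefore assume that $B/\rho$ and its frame converge. The limit $B_*$ of $B/\rho$ is friendly, because the eigenvalue gaps and the column sums of the frame stay at least $1/C$. Let $\mathcal U$ be its ball from Lemma 2.

**Step 1: the true tables.** Let $s_{rt},m_{rt}$ be the tables of the true labels. Apply Chernoff's bound to the community sizes. Then, conditionally on the labels, apply it to the degrees and to the entries of $s_{rt}$. Whp, uniformly over all graphs and entries,
$$
m_{rt}\asymp n^2,\qquad \max\deg G_{rt}=O(\nu),\qquad s_{rt}=m_{rt}B\,(1+o(1))\asymp n\nu.\tag{3}
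$$
By hypothesis, $\sqrt{Nn\nu}\,\varepsilon$ is whp bounded by a deterministic sequence tending to $0$. We work on these two events until (5). In particular, $\varepsilon=o(1)$.

**Step 2: wrong labels cause small relative errors.** In each graph, rename the estimated labels to minimize the number of errors, and call the resulting tables $s'_{rt},m'_{rt}$. The tables given to the test are $P_{rt}\star s'_{rt}$ and $P_{rt}\star m'_{rt}$, for some permutation matrices $P_{rt}$.

A pair is counted in the wrong block only if it contains a wrongly labeled vertex. Each graph has at most $C\varepsilon n$ such vertices, each lying in $O(n)$ pairs and $O(\nu)$ edges. Comparing with (3),
$$m'_{rt}=m_{rt}(1+O(\varepsilon)),\qquad s'_{rt}=s_{rt}(1+O(\varepsilon)).\tag{4}$$
The same relations hold for the sums over $t$, which we denote by $m'_r,m_r,s'_r,s_r$.

**Step 3: the permutations cancel.** By (3) and (4),
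$$X_{rt}:=s'_{rt}/m'_{rt}=B(1+o(1)).$$
For large $n$, every $X_{rt}$ thus lies in $\rho\,\mathcal U$. By convexity, so do the two sample averages $\bar X_r$.

By Lemma 2, the first stage returns $P_{r1}P_{rt}^\top$, which replaces each $P_{rt}$ by $P_{r1}$. The second stage therefore matches $P_{21}\star\bar X_2$ to $P_{11}\star\bar X_1$, and returns $P_{11}P_{21}^\top$. Hence
$$\hat s_r=P_{11}\star s'_r,\qquad \hat m_r=P_{11}\star m'_r\qquad(r=1,2).$$
A common permutation only reorders the terms of (1). So $T$ equals (1) evaluated at $s'_r,m'_r$.

**Step 4: the limit.** Define, entrywise,
$$
v=B(1-B)\Big(\frac1{m_1}+\frac1{m_2}\Big)\asymp\frac{\rho^2}{Nn\nu},
\qquad Z=\frac{s_1/m_1-s_2/m_2}{\sqrt v}.
$$
By (3) and (4), the pooled density $(s'_1+s'_2)/(m'_1+m'_2)$ is $B(1+o(1))$. Since $B\le0.99$, the denominator in (1) is $v(1+o(1))$. Also $s'_r/m'_r=s_r/m_r+O(\rho\varepsilon)$, and $\rho\varepsilon=o(\sqrt v)$. Thus, whp,
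$$T=(1+o(1))\sum_{k\le\ell}\big(Z_{k\ell}+o(1)\big)^2.\tag{5}$$

Now condition only on the true labels, taking any sequence of labelings that satisfies the first relation in (3). The variables $Z_{k\ell}$, $k\le\ell$, involve disjoint sets of vertex pairs, so they are independent. Each is a sum of independent centered terms
$$\pm\frac{\mathbf 1\{e\text{ is an edge}\}-B_{k\ell}}{(m_r)_{k\ell}\sqrt{v_{k\ell}}},$$
one for each pair $e$ in that block of either sample. These terms have total variance $1$ and are uniformly $O((Nn\nu)^{-1/2})$.

By Lindeberg's theorem, $(Z_{k\ell})_{k\le\ell}$ converges conditionally to a standard Gaussian vector. The sequence of labelings was arbitrary, so the convergence is uniform over such labelings. These have total probability tending to one, so the convergence also holds unconditionally. Now (5) gives $T\Rightarrow\chi^2_{K(K+1)/2}$. ∎

This section never used how the estimated labels were produced. They could even depend on the true labels.

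## 4. Removing the degree condition

If $K=1$, there are no label errors and nothing to match. The pooled density is $B(1+o_p(1))$, because the total edge count is binomial with mean tending to infinity. Step 4 then applies with no degree condition. For $K\ge2$, the next lemma completes the proof of Theorem 1.

**Lemma 3.** *If $K\ge2$, the hypotheses of Theorem 1 imply $\log n=O(\nu)$.*

*Proof.* Otherwise, pass to a subsequence on which $\nu=o(\log n)$. Fix in advance $\lfloor n/2\rfloor$ disjoint pairs of vertices of $G_{11}$. Call such a pair *mixed* if its true labels differ. Call it *blind* if it is mixed and both its vertices are isolated.

*There are many blind pairs.* Pairs are mixed independently, with probability at least $2/C^2$. So whp there are $\asymp n$ mixed pairs. Condition on such a labeling. For large $n$, a mixed pair $a$ is blind with probability
$$q_a\ge(1-C\rho)^{2Cn}\ge e^{-4C^2\nu}.$$
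The events for two distinct mixed pairs share just four potential edges. Both therefore occur with probability at most $q_aq_b(1-C\rho)^{-4}=q_aq_b(1+o(1))$. The number $J$ of blind pairs thus has conditional mean
$$\mu\gtrsim ne^{-4C^2\nu}=n^{1-o(1)}$$
and conditional variance at most $\mu+o(\mu^2)$. By Chebyshev's inequality, $J\gtrsim ne^{-4C^2\nu}$ whp.

*Blind pairs force errors.* Exchanging the two true labels in a blind pair preserves the joint probability of graph and labels. Condition on all the graphs, on the estimator's randomness, and on the unordered labels in each fixed pair. This determines the estimated labels and the set of blind pairs. The orders of the true labels within the blind pairs remain independent fair coins.

For a fixed renaming of the estimated labels, at least one of the two orders of each blind pair produces an error. The number of errors therefore dominates a $\operatorname{Bin}(J,\frac12)$ variable. By a union bound, whp all $K!$ renamings make at least $J/4$ errors. Hence, whp,
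$$\sqrt{Nn\nu}\,\varepsilon\gtrsim\sqrt{n\nu}\,e^{-4C^2\nu}.$$
The right side is $\gtrsim\sqrt{n\nu}$ when $\nu\le1$, and at least $n^{1/2-o(1)}$ when $\nu>1$. It tends to infinity, a contradiction. ∎

**Remark.** Any proof of the theorem as stated must use that the labels are estimated from the graphs. Take $K=2$, $N_1=N_2=1$ and $\nu=n^{-1/2}$. Use the true labels, except that every non-isolated vertex of $G_{21}$ receives label $1$. Whp there are $O(\sqrt n)$ edges, so $\varepsilon=O(n^{-1/2})$, and all the numerical hypotheses of [1] hold. Yet, whatever permutation is applied, some block has $\asymp\sqrt n$ edges in the first graph and none in the second. Thus $T\gtrsim\sqrt n$ whp.

## 5. The companion results

Assume $K\ge2$. The radius in Lemma 2 can be made explicit by the calculation underlying the Davis–Kahan theorem [8].

**Proposition 4.** *If $B_*$ is $(\theta,\eta)$-friendly, Lemma 2 holds on the closed ball of radius $\theta\eta/(4\sqrt K)$.*

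*Proof.* We only need to verify (2). Put $Q=Q(B_*)$. Since $\|Q^\top\mathbf 1\|^2=K$, we have $\theta<1$. Let $X=B_*+E$ lie in the ball, so that $\|E\|<\eta/2$.

By Weyl's inequality, the ordered eigenvalues $\lambda_k$ of $B_*$ and $\lambda'_k$ of $X$ satisfy $|\lambda'_k-\lambda_k|\le\|E\|$. So the $\lambda'_k$ are distinct, and $|\lambda'_k-\lambda_j|\ge\eta/2$ for $j\ne k$.

Choose an ordered orthogonal eigenvector matrix $V$ of $X$ such that $W=Q^\top V$ has nonnegative diagonal. Since $(Q^\top EV)_{jk}=(\lambda'_k-\lambda_j)W_{jk}$,
$$
\|V-Q\|^2=2\sum_k(1-W_{kk})\le2\sum_k(1-W_{kk}^2)=2\sum_{j\ne k}W_{jk}^2
\le\frac{8\|E\|^2}{\eta^2}\le\frac{\theta^2}{2K}<\frac14.
$$
The column sums of $V$ differ from those of $Q$ by at most $\sqrt K\,\|V-Q\|<\theta$, so they are positive. Thus $X$ is friendly and $V=Q(X)$, proving (2). ∎

This contains the permutation-recovery guarantee of [1, §4.1], which has radius $\theta\eta/(2\sqrt2K)$ and also requires $\theta<1/(4\sqrt K)$. The residual bound there is the triangle inequality $\|X-X'\|\le\|X-B_*\|+\|X'-B_*\|$.

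**Proposition 5.** *Assume (A) and $\log n=O(\nu)$, and put $d=\min_P\|B_1-P\star B_2\|$. There is a constant $c>0$ such that, whp,*
$$
\varepsilon+\sqrt{\frac{\log n}{Nn\nu}}\le\frac{cd}{\rho}
\quad\text{implies}\quad T\ge\frac{cNn^2d^2}{\rho}.
$$

*Proof.* The estimates (3) and (4) hold in each sample with $B_r$ in place of $B$. Including the totals $s_r$ in the Chernoff bound also gives
$$s_r/m_r=B_r+O\Big(\rho\sqrt{\log n/(Nn\nu)}\Big).$$

Suppose the premise holds. Since $d/\rho\le KC$, taking $c$ small puts every $X_{rt}$ in the ball of Proposition 4 about $B_r$. The first stage then aligns each sample correctly, as in Step 3. For small $c$, (4) and the last display also give $\|s'_r/m'_r-B_r\|\le d/4$.

Whichever permutation the second stage returns, the two pooled density matrices are therefore at least $d/2$ apart. The numerators in (1) sum to at least $d^2/8$, and every denominator is positive and $O(\rho/(Nn^2))$. Decreasing $c$ if necessary proves the claim. ∎

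The corresponding lower bound in [1, §4.3] has order $Nn^2d^2$. Proposition 5 gains a factor $1/\rho$, but does not track the explicit constants or failure probability given there.
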